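\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Unitary-Weight Single-Symbol Decodable STBCs for Five or More Antennas Have Rate at Most $6/7$ at Every Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Space-Time Block Codes (STBCs) can be single-symbol decodable (SSD) without being orthogonal designs, and can then have higher rate. Karmakar and Rajan showed that a square Unitary-Weight SSD (UW-SSD) code for $2^a$ antennas has rate at most $a/2^{a-1}$. Karmakar, Srinath and Rajan later asked for a bound for rectangular codes. In this paper we prove that a UW-SSD code for $n\geq5$ antennas has rate at most $6/7$, whatever its delay. The bound is attained for $n=5$ and $n=6$, so the maximum rate is determined for up to six antennas. It is not attained for any larger $n$: the rate is at most $74/87$ for $n\geq7$ and at most $11/13$ for $n\geq9$. The same bounds hold for full-diversity SSD codes with non-unitary weights, provided that the two weight matrices of each symbol can be made orthogonal by a real change of coordinates. The columns of the design are not assumed to be orthogonal, and arbitrary linear processing is allowed. The proof counts the positive eigenvalues of Hermitian forms built from exterior multiplication.
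\end{abstract}

\section{Introduction and Preliminaries}
\label{sec1}

Consider a quasi-static fading channel $Y=SH+N$ with $n$ transmit antennas, where the channel matrix $H$ is known at the receiver and the codeword $S\in\C^{T\times n}$ occupies $T$ channel uses. A linear STBC in $K$ complex symbols $x_i=x_{iI}+\mathbf{j}x_{iQ}$ has the form
\begin{equation}
\label{ldc}
S=\sum_{i=1}^K(x_{iI}A_{iI}+x_{iQ}A_{iQ}),\qquad A_{iI},A_{iQ}\in\C^{T\times n}.
\end{equation}
Its \emph{delay} is $T$ and its \emph{rate} is $K/T$. As in \cite{KaR,KSR}, the \emph{weight matrices} $A_{iI}$ and $A_{iQ}$ of a symbol are required to be linearly independent over $\R$. We write $V_i$ for their real span. Throughout, $A^H$ is the conjugate transpose of $A$, $\overline A$ is its entrywise conjugate, and $\|A\|$ is its Frobenius norm.

Two matrices $A,B\in\C^{T\times n}$ are \emph{mutually orthogonal}, written $A\perp B$, if $A^HB+B^HA=0$. The classes of codes that concern us are described by the conditions
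\begin{align}
A_{iI}^HA_{iI}=A_{iQ}^HA_{iQ}=I_n,&\qquad 1\leq i\leq K,\label{A1}\\
A\perp B\ \text{ for all }A\in V_i,\ B\in V_j,&\qquad 1\leq i\neq j\leq K,\label{A2}\\
A_{iI}\perp A_{iQ},&\qquad 1\leq i\leq K.\label{A3}
\end{align}
We use the terminology of \cite{KaR}, with $T$ now arbitrary.
\begin{enumerate}
\item A code is \emph{SSD} if \eqref{A2} holds. The metric $\|Y-SH\|^2$ is then a sum of terms each of which involves only one symbol.
\item A code is \emph{UW-SSD} if \eqref{A1} and \eqref{A2} hold.
\item A code is a \emph{Complex Orthogonal Design} (COD) if all three conditions hold. It is a \emph{Non-Unitary COD} (NU-COD) if \eqref{A2} and \eqref{A3} hold and \eqref{A1} fails.
\end{enumerate}
Unlike \cite{KaR}, we count CODs among the UW-SSD codes. This only strengthens the upper bounds.

Square codes are well understood. For $T=n=2^a$ the maximum rate of a COD is $(a+1)/2^a$ \cite{TiH}. The main theorem of Karmakar and Rajan \cite{KaR}, see also \cite{KSR}, states that the maximum rate of a UW-SSD code of this size is $a/2^{a-1}$. Square codes satisfying \eqref{A2} and \eqref{A3} were treated by Khan and Rajan \cite{KhR}, and families of mutually orthogonal invertible matrices by Berhuy, Markin and Sethuraman \cite{BMS}.

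Longer delays allow higher rates. Liang \cite{Lia} found the maximum rate of rectangular CODs without linear processing. With linear processing, Wang and Xia \cite{WaX} proved for $n\geq3$ the bound $3/4$ for CODs, and the bound $4/5$ for generalized CODs, in which the identity in \eqref{A1} is replaced by positive diagonal matrices. For other rectangular SSD codes, the published maximum rates that we know of refer to particular constructions. The codes obtained from quasi-orthogonal designs in \cite{YGT} reach $3/4$ for five to eight antennas. The Generalized Coordinate Interleaved Orthogonal Designs (GCIODs) of \cite{KhR} reach $6/7$ for five and six antennas and $4/5$ for seven and eight. An upper bound on the rate of rectangular SSD codes is asked for in \cite[Section VI]{KSR}.

The contributions of this paper, all valid for every delay, are the following.
\begin{itemize}
\item We bound the number of rows of a family of mutually orthogonal matrices from below, in terms of their ranks alone (Theorem~\ref{thmrank}).
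\item We show that the rate of a UW-SSD code is at most $6/7$ for $n\geq5$, at most $74/87$ for $n\geq7$, and at most $11/13$ for $n\geq9$. The maximum rate is exactly $6/7$ for $n=5,6$ (Theorem~\ref{thmmain}).
\item We obtain the same bounds for all full-diversity codes satisfying \eqref{A2} and \eqref{A3}, the class studied in \cite{KhR}. Hence the rate-$6/7$ GCIODs are optimal in that whole class.
\item We show that UW-SSD codes with traceless discriminants have maximum rate exactly $3/4$ for $5\leq n\leq8$ (Corollary~\ref{cortraceless}).
\end{itemize}
We do not determine the maximum rate of all UW-SSD codes for $n\geq7$.

Section~\ref{sec2} reduces the problem to one about mutually orthogonal matrices. Section~\ref{sec3} recalls the codes that meet the bound, and Section~\ref{sec4} proves the bound. Two subclasses are discussed in Section~\ref{sec5} and open problems in Section~\ref{sec6}. The Appendix contains an eigenvalue count.

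\section{Split SSD Codes}
\label{sec2}

Square codes can be normalized so that one weight matrix is the identity, which leads to Clifford algebras. For rectangular codes this is not available. We change the basis of each $V_i$ instead.

\begin{definition}
An SSD code is \emph{split} if each $V_i$ has a basis $B_{2i-1},B_{2i}$ with $B_{2i-1}\perp B_{2i}$. It is \emph{full-rank} if each $V_i$ contains a matrix of rank $n$.
\end{definition}

If the symbols take values independently in signal sets with at least two points, then full diversity implies that the code is full-rank. To see this, subtract two codewords that differ in one symbol.

\begin{lemma}
\label{lemsplit}
Every UW-SSD code is full-rank and split. In any full-rank split SSD code, the matrices $B_1,\dots,B_{2K}$ are nonzero and mutually orthogonal, and
\begin{equation}
\label{ranksum}
\rank B_{2i-1}+\rank B_{2i}\geq n,\qquad 1\leq i\leq K.
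\end{equation}
\end{lemma}
\begin{IEEEproof}
In a UW-SSD code $A_{iI}$ has rank $n$. The matrices
\begin{equation}
\label{plusminus}
B_{2i-1}=A_{iI}+A_{iQ},\qquad B_{2i}=A_{iI}-A_{iQ}
\end{equation}
form a basis of $V_i$, and
\[
B_{2i-1}^HB_{2i}+B_{2i}^HB_{2i-1}=2(A_{iI}^HA_{iI}-A_{iQ}^HA_{iQ})=0.
\]
In any split code, matrices belonging to different symbols are mutually orthogonal by \eqref{A2}. If a linear combination of $B_{2i-1}$ and $B_{2i}$ has rank $n$, then \eqref{ranksum} follows from the subadditivity of rank.
\end{IEEEproof}

NU-CODs, and in particular GCIODs, are split by definition. The transformed non-unitary codes of \cite{KaR} have the same spaces $V_i$ as a UW-SSD code, so they are split too.

For a UW-SSD code, we call
\[
H_i=\tfrac12(A_{iI}^HA_{iQ}+A_{iQ}^HA_{iI})
\]
the \emph{discriminant} of the $i$-th symbol. For the Clifford codes of \cite{KaR}, every $H_i$ equals the matrix given that name there. In general the $H_i$ need not commute with one another. With the basis \eqref{plusminus},
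\begin{equation}
\label{gram}
B_{2i-1}^HB_{2i-1}=2(I_n+H_i),\qquad B_{2i}^HB_{2i}=2(I_n-H_i).
\end{equation}

\section{Construction of UW-SSD Codes of Rate $6/7$}
\label{sec3}

The codes in this section are not new. They are GCIODs \cite{KhR}, written in coordinates in which the weight matrices satisfy \eqref{A1}. We start from the classical CODs
\[
G_2(z_1,z_2)=\begin{bmatrix}z_1&z_2\\-\bar z_2&\bar z_1\end{bmatrix},\qquad
G_4(z_1,z_2,z_3)=\begin{bmatrix}G_2(z_1,z_2)&z_3I_2\\-\bar z_3I_2&G_2(z_1,z_2)^H\end{bmatrix}.
\]
Let $K$ be even, and put
\[
u_i=x_{iI}+x_{iQ},\quad v_i=x_{iI}-x_{iQ},\quad
z_k=u_{2k-1}+\mathbf{j}u_{2k},\quad w_k=v_{2k-1}+\mathbf{j}v_{2k}.
\]
Let $\Theta_1$ and $\Theta_2$ be CODs in $K/2$ complex variables, with $n_1$ and $n_2$ columns. The block diagonal design $S=\diag(\Theta_1(z),\Theta_2(w))$ has $n=n_1+n_2$ columns and satisfies
\begin{equation}
\label{construction}
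S^HS=\sum_{i=1}^K\diag(u_i^2I_{n_1},v_i^2I_{n_2})
=\sum_{i=1}^K\Big[(x_{iI}^2+x_{iQ}^2)I_n+2x_{iI}x_{iQ}\diag(I_{n_1},-I_{n_2})\Big].
\end{equation}
Comparing coefficients gives \eqref{A1} and \eqref{A2}. The weight matrices are linearly independent, because $S=0$ forces $u=v=0$. So $S$ is a UW-SSD code, and it is not a COD.

\begin{example}
\label{ex4}
Taking $\Theta_1=\Theta_2=G_2$ gives rate $1$ for $n=4$. Deleting one column of $\Theta_2$ gives rate $1$ for $n=3$. The designs $[z_1]$ and $G_2$ have rate $1$ for $n=1,2$.
\end{example}

\begin{example}
\label{ex56}
Taking $\Theta_1=G_4(z_1,z_2,z_3)$ and for $\Theta_2$ the single column with entries $w_1,w_2,w_3$ gives $(n,K,T)=(5,6,7)$. Taking
\[
\Theta_1=\begin{bmatrix}G_4(z_1,z_2,z_3)\\G_4(z_4,z_5,z_6)\end{bmatrix},\qquad
\Theta_2=\begin{bmatrix}G_2(w_1,w_2)\\G_2(w_3,w_4)\\G_2(w_5,w_6)\end{bmatrix}
\]
gives $(n,K,T)=(6,12,14)$. Both codes have rate $6/7$.
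\end{example}

\section{An Upper Bound on the Rate of UW-SSD Codes}
\label{sec4}

We attach a Hermitian form to each matrix $B_a$ and compare the number of its positive eigenvalues with $T$. On $\C^{m\times m}$, consider the Hermitian form
\[
\phi(Z,W)=\tr(\overline ZW)=\sum_{s,t}\overline{Z_{st}}\,W_{ts},\qquad \phi(Z)=\phi(Z,Z).
\]
There is no transpose in this definition. If $Z^+$ and $Z^-$ are the symmetric and skew-symmetric parts of $Z$, so that $Z^\pm_{st}=(Z_{st}\pm Z_{ts})/2$, then
\begin{equation}
\label{symskew}
\phi(Z)=\|Z^+\|^2-\|Z^-\|^2.
\end{equation}
Cyclicity of the trace gives, for all $m\times m$ matrices with $P$ invertible,
\begin{align}
\phi(PZ\overline P^{\,-1})&=\phi(Z),\label{invariance}\\
\phi(GX,G'X')&=\phi(X\overline{G'},X'\overline G).\label{exchange}
\end{align}

A \emph{test of size $m$} is a tuple $M=(M_1,\dots,M_n)$ of complex $m\times m$ matrices. For a row vector $b\in\C^n$ put $M(b)=\sum_kb_kM_k$. For a matrix $B$ with $n$ columns, define a Hermitian form in $X\in\C^{m\times m}$ by
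\begin{equation}
\label{defq}
q_{M,B}(X)=\sum_{\text{rows }b\text{ of }B}\phi(M(b)X)
=\sum_{k,l=1}^n(B^HB)_{kl}\,\phi(M_kX,M_lX).
\end{equation}
Let $\nu(M,B)$ be the number of its positive eigenvalues, that is, the largest dimension of a complex subspace on which it is positive definite.

The form depends on $B$ only through $B^HB$. So if $B$ has rank $\rho$, we may compute $\nu(M,B)$ after replacing $B$ by a matrix $C$ with $C^HC=B^HB$ and exactly $\rho$ rows, which are then linearly independent.

Three lemmas on $\nu$ lead to the bound.

\begin{lemma}
\label{leminertia}
If $B_1,\dots,B_d\in\C^{T\times n}$ are mutually orthogonal, then every test $M$ of size $m$ satisfies
\[
\sum_{a=1}^d\nu(M,B_a)\leq m(m+1)T.
\]
\end{lemma}
\begin{IEEEproof}
For $X_1,\dots,X_d\in\C^{m\times m}$ and $1\leq t\leq T$, let
\[
Z_t=\sum_{a,k}(B_a)_{tk}\,M_kX_a,\qquad
W_t=\sum_{a,k}\overline{(B_a)_{tk}}\;X_a\overline{M_k}.
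\]
Both depend complex-linearly on $(X_1,\dots,X_d)$. Expanding, and using \eqref{exchange} in the last step, we get
\begin{align*}
\sum_t\phi(Z_t)&=\sum_{a,b,k,l}(B_a^HB_b)_{kl}\,\phi(M_kX_a,M_lX_b),\\
\sum_t\phi(W_t)&=\sum_{a,b,k,l}(B_b^HB_a)_{kl}\,\phi(X_a\overline{M_l},X_b\overline{M_k})
=\sum_{a,b,k,l}(B_b^HB_a)_{kl}\,\phi(M_kX_a,M_lX_b).
\end{align*}
When the two lines are added, the terms with $a\neq b$ cancel by mutual orthogonality. Thus
\begin{equation}
\label{key}
\sum_{t=1}^T\big(\phi(Z_t)+\phi(W_t)\big)=2\sum_{a=1}^dq_{M,B_a}(X_a).
\end{equation}

For each $a$, choose a subspace $\mathcal F_a$ of dimension $\nu(M,B_a)$ on which $q_{M,B_a}$ is positive definite. On $\mathcal F_1\oplus\dots\oplus\mathcal F_d$ consider the complex-linear map
\[
(X_1,\dots,X_d)\longmapsto(Z_1^+,\dots,Z_T^+,W_1^+,\dots,W_T^+).
\]
On its kernel, the left side of \eqref{key} is at most $0$ by \eqref{symskew}. The right side is positive unless every $X_a$ is zero. So the map is injective. Its target consists of $2T$ symmetric $m\times m$ matrices and has dimension $m(m+1)T$.
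\end{IEEEproof}

For matrices of small rank, almost any test will do.

\begin{lemma}
\label{lemsmall}
If $B$ has rank $1$ or $2$, then $\nu(M,B)=m(m+1)/2$ for all $M$ in an open dense set of tests of size $m$.
\end{lemma}
\begin{IEEEproof}
In rank $1$ we may assume that $B$ is a single nonzero row $c$. Then $q_{M,B}(X)=\phi(M(c)X)$, and the claim follows from \eqref{symskew} whenever $M(c)$ is invertible.

In rank $2$ we may assume that $B$ consists of two independent rows $c_1,c_2$. Put $E=M(c_1)$ and $G=M(c_2)$. We require that $E$ be invertible, and that $GE^{-1}$ have distinct eigenvalues $\lambda_1,\dots,\lambda_m$ with $1+\bar\lambda_s\lambda_t\neq0$ for all $s,t$. This amounts to the nonvanishing of
\begin{itemize}
\item $\det E$,
\item the discriminant of the characteristic polynomial of $G\operatorname{adj}(E)$, and
\item $\det(\overline E\otimes E+\overline G\otimes G)$.
\end{itemize}
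These are polynomials in the real and imaginary parts of the entries of $M$. They are not identically zero, since the independence of $c_1,c_2$ allows $E=I_m$ and $G=\diag(1,\dots,m)$. So the requirements hold on an open dense set.

Write $GE^{-1}=P\Lambda P^{-1}$ with $\Lambda=\diag(\lambda_1,\dots,\lambda_m)$, and substitute $X=E^{-1}PY\overline P^{\,-1}$. By \eqref{invariance},
\[
q_{M,B}(X)=\phi(Y)+\phi(\Lambda Y)=\sum_{s,t}(1+\bar\lambda_s\lambda_t)\overline{Y_{st}}\,Y_{ts}.
\]
Each diagonal entry of $Y$ contributes one positive eigenvalue. Each pair $(Y_{st},Y_{ts})$ with $s<t$ contributes one positive and one negative eigenvalue. Hence $\nu(M,B)=m+\binom m2$.
\end{IEEEproof}

For larger ranks we need special tests. Let $r=2p+1$. For $v\in\C^r$, let $L_r(v)$ be the matrix, in the standard bases, of the map
\[
\textstyle\bigwedge^p\C^r\longrightarrow\bigwedge^{p+1}\C^r,\qquad \omega\longmapsto v\wedge\omega.
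\]
This defines a test $L_r$ of size $\binom rp$ for matrices with $r$ columns. Thus $L_3$ has size $3$ and $L_5$ has size $10$.

\begin{lemma}
\label{lemwedge}
For a matrix $C$ with $r$ columns, $\nu(L_r,C)$ depends only on $\rho=\rank C$. Denoting it by $\nu_r(\rho)$, we have
\[
\nu_3(3)\geq8,\qquad \nu_5(3)\geq44,\qquad \nu_5(4)\geq56,\qquad \nu_5(5)\geq76.
\]
\end{lemma}
\begin{IEEEproof}
We may assume that $C$ consists of independent rows $c_1,\dots,c_\rho$. Choose an invertible linear map $g$ of $\C^r$ that sends the standard basis vector $e_k$ to $c_k$ for $k\leq\rho$. Let $g_p$ and $g_{p+1}$ be the matrices of its $p$-th and $(p+1)$-th exterior powers. Then $L_r(c_k)=g_{p+1}L_r(e_k)g_p^{-1}$. Substituting $X=g_pY\overline{g_{p+1}}^{\,-1}$ and using \eqref{invariance}, we obtain
\begin{equation}
\label{standard}
q_{L_r,C}(X)=\sum_{k=1}^\rho\phi(L_r(e_k)Y).
\end{equation}
The form on the right depends only on $r$ and $\rho$. Its positive eigenvalues are counted in the Appendix.
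\end{IEEEproof}

\begin{remark}
The maps $L_r(v)$ are those used in the Koszul flattenings of Landsberg and Ottaviani \cite{LaO}, which bound the border rank of a tensor by the rank of a matrix. Here we count positive eigenvalues instead, as in the inertia argument of Graham and Pollak \cite{GrP}. The numbers $8$ and $76$ can also be read off from the classical Hodge--Riemann relations for constant forms on $\C^3$ and $\C^5$. None of these results is needed in the proofs.
\end{remark}

A small perturbation of $L_r$ has the properties of Lemmas~\ref{lemsmall} and \ref{lemwedge} at the same time. This gives the following theorem.

\begin{theorem}
\label{thmrank}
Let $B_1,\dots,B_d\in\C^{T\times n}$ be nonzero and mutually orthogonal. Let $d_\rho$, $d_{\leq\rho}$ and $d_{\geq\rho}$ count those whose rank is equal to, at most, and at least $\rho$. Then
\begin{align}
12\,T&\geq6\,d_{\leq2}+8\,d_{\geq3},\label{ineq3}\\
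110\,T&\geq55\,d_{\leq2}+44\,d_3+56\,d_4+76\,d_{\geq5}.\label{ineq5}
\end{align}
\end{theorem}
\begin{IEEEproof}
Let $(r,m)=(3,3)$ or $(5,10)$, and put $\rho_a=\min(r,\rank B_a)$. For each $a$, the matrices $F\in\C^{n\times r}$ with $\rank(B_aF)=\rho_a$ form a nonempty Zariski-open set. Fix an $F$ that lies in all these sets, and define a test $M^0$ of size $m$ by $M^0(b)=L_r(bF)$. By \eqref{defq} and Lemma~\ref{lemwedge},
\[
\nu(M^0,B_a)=\nu(L_r,B_aF)=\nu_r(\rho_a).
\]

The form $q_{M,B_a}$ depends continuously on $M$, and positive definiteness on a fixed subspace is an open condition. So $M^0$ has a neighbourhood in which $\nu(M,B_a)\geq\nu_r(\rho_a)$ for all $a$. A finite intersection of open dense sets is dense. By Lemma~\ref{lemsmall}, this neighbourhood therefore contains a test $M$ for which, in addition, $\nu(M,B_a)=m(m+1)/2$ whenever $\rank B_a\leq2$.

Lemma~\ref{leminertia}, applied to this $M$, gives
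\[
m(m+1)T\geq\frac{m(m+1)}2\,d_{\leq2}+\sum_{a:\ \rank B_a\geq3}\nu_r(\rho_a).
\]
Inserting the values from Lemma~\ref{lemwedge} yields \eqref{ineq3} for $r=3$ and \eqref{ineq5} for $r=5$.
\end{IEEEproof}

Both coefficients in \eqref{ineq3} are optimal. Equality holds for the four weight matrices of $G_2$ and for the six weight matrices of $G_4$. We can now prove the main result.

\begin{theorem}
\label{thmmain}
Let $S$ be a $T\times n$ UW-SSD code in $K$ complex symbols or, more generally, a full-rank split SSD code. Then
\[
\frac KT\leq
\begin{cases}
1&\text{for all }n,\\
6/7&\text{if }n\geq5,\\
74/87&\text{if }n\geq7,\\
11/13&\text{if }n\geq9.
\end{cases}
\]
In both classes of codes, the maximum rate over all delays is $1$ for $n\leq4$ and $6/7$ for $n=5,6$.
\end{theorem}
\begin{IEEEproof}
We apply Theorem~\ref{thmrank} to the $2K$ matrices of Lemma~\ref{lemsplit}. By \eqref{ranksum}, each symbol supplies two matrices, of ranks $1\leq\rho\leq\rho'$ with $\rho+\rho'\geq n$. Every symbol contributes at least $12$ to the right side of \eqref{ineq3}, so $K\leq T$.

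\textbf{Case (i), $n\geq5$:} Here $\rho'\geq3$. Every symbol contributes at least $6+8$ to \eqref{ineq3}, so $12T\geq14K$.

\textbf{Case (ii), $n\geq7$:} Add $31$ times \eqref{ineq3} to twice \eqref{ineq5}, and divide by $8$. The result is
\[
74\,T\geq37\,d_{\leq2}+42\,d_3+45\,d_4+50\,d_{\geq5}.
\]
If $\rho\leq2$, then $\rho'\geq5$ and the symbol contributes $37+50=87$. If $\rho\geq3$, then since $\rho'\geq4$ it contributes at least $42+45=87$. So $74T\geq87K$.

\textbf{Case (iii), $n\geq9$:} Add $11$ times \eqref{ineq3} to twice \eqref{ineq5}, and divide by $8$. The result is
\[
44\,T\geq22\,d_{\leq2}+22\,d_3+25\,d_4+30\,d_{\geq5}.
\]
Here $\rho'\geq5$, so every symbol contributes at least $22+30$, and $44T\geq52K$.

The UW-SSD codes of Examples~\ref{ex4} and \ref{ex56} attain the bounds for $n\leq6$.
\end{IEEEproof}

\section{Two Subclasses with Maximum Rate $3/4$}
\label{sec5}

By \eqref{ineq3}, a split code can have rate above $3/4$ only if some $B_a$ has rank at most two. This cannot happen for UW-SSD codes with $n\geq5$ whose discriminants are traceless, a condition singled out in \cite{KaR} in connection with the coding gain.

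\begin{corollary}
\label{cortraceless}
A UW-SSD code for $n\geq5$ antennas with $\tr H_i=0$ for all $i$ has rate at most $3/4$. This rate is attained for $5\leq n\leq8$.
\end{corollary}
\begin{IEEEproof}
The two matrices in \eqref{gram} are positive semidefinite with sum $4I_n$, so their eigenvalues lie in $[0,4]$. Each has trace $2n$, and hence rank at least $n/2>2$. Now \eqref{ineq3} gives $12T\geq16K$.

For attainment, take $\Theta_1=\Theta_2=G_4$ in \eqref{construction}, so that $K=6$ and $T=8$. Multiply the design on the right by an $8\times n$ matrix $U$ whose columns are $n$ of the eight orthonormal vectors $(e_k\pm e_{k+4})/\sqrt2$, $1\leq k\leq4$. Conditions \eqref{A1} and \eqref{A2} are preserved. The new discriminants equal $U^H\diag(I_4,-I_4)U$, which has zero diagonal. In particular they differ from $\pm I_n$, so the two weight matrices of each symbol remain linearly independent.
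\end{IEEEproof}

The second subclass consists of the NU-CODs that have full diversity with unrotated QAM. In such a code every weight matrix has rank $n$.

\begin{corollary}
\label{cornucod}
Suppose that a code satisfies \eqref{A2} and \eqref{A3}, and that all its weight matrices have rank $n$. Then its rate is at most $3/4$ if $n\geq3$, and at most $55/76$ if $n\geq5$. The first bound is attained for $n=3,4$.
\end{corollary}
\begin{IEEEproof}
Apply \eqref{ineq3} with $d_{\geq3}=2K$, and \eqref{ineq5} with $d_{\geq5}=2K$. The design $G_4$, with one column deleted if $n=3$, has rate $3/4$.
\end{IEEEproof}

Corollary~\ref{cornucod} allows the Gram matrices $A_{iI}^HA_{iI}$ and $A_{iQ}^HA_{iQ}$ to be arbitrary positive definite matrices. The bounds $3/4$ and $4/5$ of \cite{WaX} assume that they are equal to $I_n$ and diagonal, respectively.

\section{Discussion}
\label{sec6}

The bound of \cite{KaR} assumes that the code is square and that $n$ is a power of two. Theorem~\ref{thmmain} needs neither assumption, and it settles the first two cases in which the maximum rate is below one. Two questions remain open here.

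The first is the exact maximum for $n\geq7$. Put $\mu=\lceil n/2\rceil$. In \eqref{construction} one can stack copies of Liang's COD \cite{Lia} of rate $\mu/(2\mu-2)$ for $n-2$ antennas to form $\Theta_1$, and copies of $G_2$ to form $\Theta_2$. This gives the GCIOD rate $2\mu/(3\mu-2)$ of \cite{KhR}. So for seven and eight antennas the maximum lies between $4/5$ and $74/87$. We do not expect the constants $74/87$ and $11/13$ to be optimal.

The second concerns non-unitary SSD codes that are not split. An identity like \eqref{key} still holds for them, with one form in two matrix variables for each symbol. We have no analogue of Lemma~\ref{lemwedge} for these forms, and we have not shown that such codes obey the bound $6/7$.

\appendix[The eigenvalue count in Lemma~\ref{lemwedge}]

Let $r=2p+1$ and write $[\rho]=\{1,\dots,\rho\}$. The entries $Y_{I,J}$ of the matrix $Y$ in \eqref{standard} are indexed by subsets $I,J\subseteq[r]$ with $|I|=p$ and $|J|=p+1$. For $k\notin I$ we have $e_k\wedge e_I=\epsilon(k,I)e_{I\cup\{k\}}$, where $\epsilon(k,I)=(-1)^{|\{i\in I:\,i<k\}|}$. Hence the form \eqref{standard} equals
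\begin{equation}
\label{expanded}
\sum_{k=1}^\rho\ \sum_{\substack{|I|=|I'|=p\\ k\notin I\cup I'}}
\epsilon(k,I)\,\epsilon(k,I')\;\overline{Y_{I,I'\cup\{k\}}}\;Y_{I',I\cup\{k\}}.
\end{equation}

Group the variables $Y_{I,J}$ according to the intersection $\Gamma=I\cap J$ and the symmetric difference $\Delta$ of $I$ and $J$. These are disjoint sets with $|\Gamma|=p-s$ and $|\Delta|=2s+1$ for some $0\leq s\leq p$. The two variables in any term of \eqref{expanded} belong to the same group. So the form is a direct sum of blocks, one for each pair $(\Gamma,\Delta)$.

Fix a block. For $i\in\Delta$, let $\pi(i)$ be the number of elements of $\Delta$ smaller than $i$. For each $s$-subset $P$ of $\Delta$, put $\pi(P)=\sum_{i\in P}\pi(i)$ and
\[
y_P=(-1)^{\pi(P)}\,Y_{\Gamma\cup P,\ \Gamma\cup(\Delta\setminus P)}.
\]
A term of the block has $I=\Gamma\cup P$ and $I'=\Gamma\cup P'$, where $\Delta$ is the disjoint union of $P$, $P'$ and $\{k\}$. Its sign is $\epsilon(k,I)\epsilon(k,I')=(-1)^{\pi(k)}$. Moreover
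\[
\pi(P)+\pi(P')+\pi(k)=s(2s+1)\equiv s\pmod2.
\]
The block is therefore
\begin{equation}
\label{block}
(-1)^s\sum_{(P,P')}\overline{y_P}\,y_{P'},
\end{equation}
where the sum is over the ordered pairs of disjoint $s$-subsets of $\Delta$ for which the remaining element of $\Delta$ lies in $[\rho]$.

\textbf{Blocks with $s=0$:} Here $\Delta=\{k\}$. If $k\leq\rho$, the block is $|y_\emptyset|^2$ and has one positive eigenvalue.

\textbf{Blocks with $s=1$:} If $\Delta\subseteq[\rho]$, the block is $\sum_i|y_{\{i\}}|^2-|\sum_iy_{\{i\}}|^2$, which has two positive eigenvalues. Whenever $\Delta$ meets $[\rho]$, the matrix of the block is nonzero with zero diagonal, so it has at least one positive eigenvalue.

\textbf{The block with $s=2$ and $r=5$:} Here $\Delta=[5]$, and the matrix of \eqref{block} is the adjacency matrix of a graph on the ten $2$-subsets of $[5]$.
\begin{itemize}
\item For $\rho=5$ it is the Petersen graph. Its eigenvalues are $3$, $1$ and $-2$, with multiplicities $1$, $5$ and $4$. Six are positive.
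\item For $\rho=4$ the edges join $\{i,5\}$ to the three $2$-subsets of $[4]\setminus\{i\}$. The graph is bipartite. If $E$ is its $4\times6$ biadjacency matrix, then $EE^H$ has diagonal entries $3$ and all other entries $1$. So $E$ has rank $4$, and four eigenvalues are positive.
\item For $\rho=3$ the graph has two components. One is the star joining $\{4,5\}$ to the $2$-subsets of $[3]$, with one positive eigenvalue. The other is the hexagon joining $\{i,4\}$ to $\{j,5\}$ for distinct $i,j\in[3]$, with eigenvalues $2,1,1,-1,-1,-2$. In total, four eigenvalues are positive.
\end{itemize}

For $r=\rho=3$ there are six blocks with $s=0$ and one with $s=1$. Hence $\nu_3(3)\geq6+2=8$.

For $r=5$ and $\rho\geq3$, there are $6\rho$ nonzero blocks with $s=0$. For $s=1$ there are two choices of $\Gamma$ for each of the ten triples $\Delta$. Every triple meets $[\rho]$, and $\binom\rho3$ of them lie inside it. These blocks thus contribute at least $20+2\binom\rho3$. Adding the block with $s=2$, we obtain
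\[
\nu_5(3)\geq18+22+4=44,\qquad
\nu_5(4)\geq24+28+4=56,\qquad
\nu_5(5)\geq30+40+6=76.
\]
This completes the proof of Lemma~\ref{lemwedge}.

\begin{thebibliography}{10}

\bibitem{KaR}
S.~Karmakar and B.~S. Rajan, ``Maximum-rate, minimum-decoding-complexity STBCs from Clifford algebras,'' arXiv:0712.2371, 2007.

\bibitem{KSR}
S.~Karmakar, K.~P. Srinath, and B.~S. Rajan, ``Maximum rate of unitary-weight, single-symbol decodable STBCs,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011; arXiv:1101.2516.

\bibitem{TiH}
O.~Tirkkonen and A.~Hottinen, ``Square-matrix embeddable space-time block codes for complex signal constellations,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~2, pp.~384--395, 2002.

\bibitem{KhR}
Md.~Z.~A. Khan and B.~S. Rajan, ``Single-symbol maximum likelihood decodable linear STBCs,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~5, pp.~2062--2091, 2006; arXiv:cs/0602030.

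\bibitem{BMS}
G.~Berhuy, N.~Markin, and B.~A. Sethuraman, ``Bounds of fast decodability of space time block codes, skew-Hermitian matrices, and Azumaya algebras,'' arXiv:1405.5966, 2014.

\bibitem{Lia}
X.-B. Liang, ``Orthogonal designs with maximal rates,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, pp.~2468--2503, 2003.

\bibitem{WaX}
H.~Wang and X.-G. Xia, ``Upper bounds of rates of complex orthogonal space-time block codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, pp.~2788--2796, 2003.

\bibitem{YGT}
C.~Yuen, Y.~L. Guan, and T.~T. Tjhung, ``Quasi-orthogonal STBC with minimum decoding complexity,'' \emph{IEEE Trans. Wireless Commun.}, vol.~4, no.~5, pp.~2089--2094, 2005; arXiv:cs/0603061.

\bibitem{LaO}
J.~M. Landsberg and G.~Ottaviani, ``New lower bounds for the border rank of matrix multiplication,'' \emph{Theory of Computing}, vol.~11, pp.~285--298, 2015.

\bibitem{GrP}
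R.~L. Graham and H.~O. Pollak, ``On the addressing problem for loop switching,'' \emph{Bell Syst. Tech. J.}, vol.~50, pp.~2495--2519, 1971.

\end{thebibliography}

\end{document}
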